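\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\Z}{\overline{\mathsf{ZF}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\VA}{\mathbf{V}^{(\A)}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\co}{\mathsf{Cobounded}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\pa}{\mathrm{PA}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\half}{\tfrac12}
\newcommand{\ax}[1]{\medskip\noindent$\mathsf{#1}$:}

\title{Paraconsistent models of $\ZF$ through a collapse of names}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
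Jockwich Martinez, Tarafder and Venturi proved that every ultra-designated $\co$-algebra, under their paraconsistent assignment function, yields a model of $\Z$, a classically equivalent form of $\ZF$. We give a short, self-contained proof. A Mostowski-style collapse turns the equality of the model into identity of sets, and its membership into ordinary membership. Leibniz's law follows at once, and each axiom takes a few lines.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The Boolean-valued models of Scott, Solovay and Vop\v{e}nka are built by a recursion that makes sense over many other algebras. L\"owe and Tarafder \cite{LT} ran it over a three-valued algebra and obtained a paraconsistent model of the negation-free fragment of $\ZF$. Once negation is allowed, however, both Leibniz's law and Separation fail in that model.

Jockwich Martinez, Tarafder and Venturi \cite{JTV} removed this obstacle by adding contrapositive clauses to the interpretation of equality and to Extensionality. Their main result \cite[Theorem 3.17]{JTV} says that the resulting theory $\Z$, with unrestricted schemes, is valid over every ultra-designated $\co$-algebra. Its proof follows the Boolean-valued pattern: first the laws of equality, then a formula for bounded quantifiers, and then a computation of truth-values for each axiom.

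In this paper, we reprove that result (Theorem \ref{main}) without this machinery. The idea is to assign to each name $u$ an ordinary set $\pi(u)$, which records, hereditarily, what belongs to $u$ with non-zero value and what belongs to it with value $\one$. One induction shows that $u=v$ is valid exactly when $\pi(u)=\pi(v)$. The laws of equality then need no separate verification, and the rest of the argument is classical reasoning about sets of names.

The map $\pi$ adapts the Mostowski collapse and the evaluation of forcing names. The description of a non-classical set by two classical extensions is found in the work of Khomskii and Oddsson \cite{KO,Odd}, in a different logic. The reduction of the truth-values to three comes from \cite{JTV}. No result of these papers is assumed below.

In \S 1, we fix the definitions. The collapse is introduced in \S 2, and the axioms are verified in \S 3. In \S 4, we compare the argument with earlier ones. Finally, \S 5 uses the collapse to determine all the designated sets for which the theorem holds.

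\section{Algebra-valued models}

We work in $\ZF$. The definitions in this section are those of \cite{JTV}.

\subsection{Algebras}

\begin{definition}
A $\co$-algebra $\A$ is a complete distributive lattice $\mathbf{A}$ in which a join is $\one$ only if one of its terms is $\one$, and a meet is $\zero$ only if one of its terms is $\zero$, together with the operation
\[
a\Rightarrow b=\begin{cases}\zero&\text{if $a\neq\zero$ and $b=\zero$,}\\ \one&\text{otherwise.}\end{cases}
\]
A designated $\co$-algebra $(\A,D)$ has in addition a proper filter $D$ and the operation
\[
a^*=\begin{cases}\zero&\text{if $a=\one$,}\\ a&\text{if $a\in D\setminus\{\one\}$,}\\ \one&\text{if $a\notin D$.}\end{cases}
\]
It is ultra-designated if $D$ is an ultrafilter.
\end{definition}

By the condition on meets, $\mathbf{A}\setminus\{\zero\}$ is a proper filter, and it contains every other one. So $(\A,D)$ is ultra-designated exactly when $D=\mathbf{A}\setminus\{\zero\}$.

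\subsection{The assignment function}

The class $\VA$ of \emph{names} is defined recursively: a name is a function from a set of names into $\mathbf{A}$. Formulas may contain names as parameters. The assignment function $\lb\cdot\rb_\pa$, which we write $\lb\cdot\rb$, is given by
\begin{align*}
\lb u\in v\rb&=\bigvee_{y\in\dom(v)}\big(v(y)\wedge\lb y=u\rb\big),\\
\lb u=v\rb&=\bigwedge_{x\in\dom(u)}\big((u(x)\Rightarrow\lb x\in v\rb)\wedge(\lb x\in v\rb^*\Rightarrow u(x)^*)\big)\\
&\qquad\wedge\bigwedge_{y\in\dom(v)}\big((v(y)\Rightarrow\lb y\in u\rb)\wedge(\lb y\in u\rb^*\Rightarrow v(y)^*)\big).
\end{align*}
The symbols $\top,\bot,\wedge,\vee,\to,\neg$ are interpreted by $\one,\zero,\wedge,\vee,\Rightarrow,{}^*$, and the quantifiers $\forall,\exists$ by meets and joins over all names. As usual, $\leftrightarrow$ abbreviates a conjunction of two implications. A sentence $\varphi$ is \emph{valid}, in symbols $\VA\models_D\varphi$, if $\lb\varphi\rb\in D$.

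\subsection{The axioms of $\Z$}

The theory $\Z$ has the following axioms, where $\varphi$ is any formula, possibly with negations and parameters.\footnote{In the displayed statements in \cite{JTV}, the scope of $\forall z$ in $\overline{\mathsf{Extensionality}}$, and of $\forall x$ in $\mathsf{Foundation}$, is the whole implication. These are misprints, since the sentences so read are classically false. We use the bracketing that appears in the proof given there.}
\begin{align*}
\tag{$\overline{\mathsf{Extensionality}}$}
&\forall x\forall y\big(\forall z((z\in x\leftrightarrow z\in y)\wedge(\neg(z\in x)\leftrightarrow\neg(z\in y)))\to x=y\big)\\
\tag{\textsf{Pairing}}
&\forall u\forall v\exists y\forall z\big(z\in y\leftrightarrow(z=u\vee z=v)\big)\\
\tag{\textsf{Union}}
&\forall u\exists y\forall z\big(z\in y\leftrightarrow\exists w(w\in u\wedge z\in w)\big)\\
\tag{\textsf{Power Set}}
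&\forall u\exists y\forall z\big(z\in y\leftrightarrow\forall w(w\in z\to w\in u)\big)\\
\tag{\textsf{Separation}}
&\forall u\exists y\forall z\big(z\in y\leftrightarrow(z\in u\wedge\varphi(z))\big)\\
\tag{\textsf{Infinity}}
&\exists x\big(\exists y(\forall z\,\neg(z\in y)\wedge y\in x)\wedge\forall w(w\in x\to\exists u(u\in x\wedge w\in u))\big)\\
\tag{\textsf{Collection}}
&\forall u\big(\forall y(y\in u\to\exists z\,\varphi(y,z))\to\exists w\forall y(y\in u\to\exists z(z\in w\wedge\varphi(y,z)))\big)\\
\tag{\textsf{Foundation}}
&\forall x\big(\forall y(y\in x\to\varphi(y))\to\varphi(x)\big)\to\forall x\,\varphi(x)
\end{align*}

\section{The collapse of names}

In this section and the next, $(\A,D)$ is an ultra-designated $\co$-algebra. We write $\models\varphi$ for $\lb\varphi\rb\neq\zero$, which is the same as validity.

\subsection{Three truth-values}

Define $f:\mathbf{A}\to\{0,\half,1\}$ by $f(\zero)=0$, $f(\one)=1$, and $f(a)=\half$ otherwise. Put $|\varphi|=f(\lb\varphi\rb)$.

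A join is $\zero$ iff all of its terms are, and it is $\one$ iff one of its terms is. The dual holds for meets. Hence $f$ sends arbitrary joins to maxima and arbitrary meets to minima. Moreover, $|\neg\varphi|=1-|\varphi|$, while $|\varphi\to\psi|$ is $0$ if $|\varphi|>0=|\psi|$ and is $1$ otherwise. In particular:
\begin{equation}\label{classical}
\begin{gathered}
\text{$\models$ obeys the classical truth conditions for $\wedge,\vee,\to,\forall,\exists$,}\\
\text{and $\models\neg\varphi$ iff $|\varphi|<1$.}
\end{gathered}
\end{equation}
We shall use \eqref{classical} freely.

Next, $a\Rightarrow b$ is $\zero$ iff $a\neq\zero=b$, and $b^*\Rightarrow a^*$ is $\zero$ iff $a=\one\neq b$. So the meet of the two is $\one$ if $f(a)\leq f(b)$, and $\zero$ otherwise. Therefore $\lb u=v\rb\in\{\zero,\one\}$, and $\models u=v$ holds iff
\begin{equation}\label{equality}
f(u(x))\leq|x\in v|\ \text{ for all }x\in\dom(u),\qquad f(v(y))\leq|y\in u|\ \text{ for all }y\in\dom(v).
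\end{equation}

\subsection{Equality and membership}

The letter $i$ will range over $\{\half,1\}$.

\begin{definition}
The collapse of a name $u$ is defined by recursion as
\[
\pi(u)=\{\langle\pi(x),i\rangle: x\in\dom(u)\text{ and }i\leq f(u(x))\}.
\]
We write $u\sim v$ if $\pi(u)=\pi(v)$.
\end{definition}

\begin{lemma}\label{collapse}
For all names $u$ and $v$,
\begin{enumerate}
\item[(i)] $\models u=v$ iff $\pi(u)=\pi(v)$;
\item[(ii)] $i\leq|u\in v|$ iff $\langle\pi(u),i\rangle\in\pi(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) holds for all pairs $(y,u)$ with $y\in\dom(v)$, then (ii) holds for $(u,v)$. Indeed, both sides of (ii) then say that some $y\in\dom(v)$ has $i\leq f(v(y))$ and $\pi(y)=\pi(u)$.

It remains to prove (i), which we do by induction on the larger of the ranks of $u$ and $v$. By the induction hypothesis and the previous paragraph, (ii) holds for $(x,v)$ whenever $x\in\dom(u)$. So the first half of \eqref{equality} says that $\langle\pi(x),i\rangle\in\pi(v)$ whenever $x\in\dom(u)$ and $i\leq f(u(x))$, that is, $\pi(u)\subseteq\pi(v)$. Symmetrically, the second half says that $\pi(v)\subseteq\pi(u)$.
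\end{proof}

The case $i=\half$ of (ii) reads:
\begin{equation}\label{member}
\models z\in u\quad\text{iff}\quad z\sim x\text{ for some $x\in\dom(u)$ with $u(x)\neq\zero$.}
\end{equation}

\begin{corollary}[Leibniz's law]\label{leibniz}
If $u\sim v$, then $|\varphi(u)|=|\varphi(v)|$ for every formula $\varphi(x)$.
\end{corollary}

\begin{proof}
By Lemma \ref{collapse}, the value $|\cdot|$ of an atomic sentence depends only on the collapses of its parameters. The value $|\cdot|$ of a compound sentence is determined by those of its immediate subformulas, or of its instances. The claim follows by induction on $\varphi$.
\end{proof}

\section{Validity of the axioms of $\Z$}

For a set $S$ of names, let $\widehat{S}$ be the name with domain $S$ and constant value $\one$. By \eqref{member},
\begin{equation}\label{hat}
\models z\in\widehat{S}\quad\text{iff}\quad z\sim s\text{ for some }s\in S.
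\end{equation}
Say that $S$ \emph{covers} a formula $\psi(z)$ if, whenever $\models\psi(z)$, there is $s\in S$ with $z\sim s$.

\begin{lemma}\label{cover}
If some set of names covers $\psi(z)$, then $\models\exists y\forall z(z\in y\leftrightarrow\psi(z))$.
\end{lemma}

\begin{proof}
Let $S$ cover $\psi$, and let $T=\{s\in S:{}\models\psi(s)\}$. By Corollary \ref{leibniz}, $\models\psi(z)$ iff $z\sim s$ for some $s\in T$. By \eqref{hat}, $y=\widehat{T}$ is a witness.
\end{proof}

\begin{theorem}[\cite{JTV}, Theorem 3.17]\label{main}
For every ultra-designated $\co$-algebra $(\A,D)$, we have $\VA\models_D\Z$ under the assignment function $\lb\cdot\rb_\pa$.
\end{theorem}

\begin{proof}
$\overline{\mathsf{Extensionality}}$: Suppose the antecedent is valid for $u$ and $v$. For each name $z$, it gives $|z\in u|>0$ iff $|z\in v|>0$, and $|z\in u|<1$ iff $|z\in v|<1$. So $|z\in u|=|z\in v|$. Hence $\pi(u)=\pi(v)$ by Lemma \ref{collapse}(ii), and $\models u=v$ by Lemma \ref{collapse}(i).

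\medskip
For the next four axioms it is enough, by Lemma \ref{cover}, to cover the right-hand side of the biconditional.

\ax{Pairing} Take $\{u,v\}$ and apply Lemma \ref{collapse}(i).

\ax{Separation} Take $\dom(u)$ and apply \eqref{member}.

\ax{Union} Take $\bigcup_{x\in\dom(u)}\dom(x)$. If $\models w\in u\wedge z\in w$, then $w\sim x$ for some $x\in\dom(u)$. So $\models z\in x$, and $z\sim s$ for some $s\in\dom(x)$.

\ax{Power\ Set} Take the set of all functions $\dom(u)\to\mathbf{A}$. Suppose $\models\forall w(w\in z\to w\in u)$, and put $s(x)=\lb x\in z\rb$ for $x\in\dom(u)$. By Lemma \ref{collapse}(ii), $\pi(s)$ consists of those elements of $\pi(z)$ whose first coordinate is $\pi(x)$ for some $x\in\dom(u)$. But every element of $\pi(z)$ is of this kind: it is a pair $\langle\pi(w),i\rangle$ with $\models w\in z$, so that $\models w\in u$, and \eqref{member} applies. Thus $z\sim s$.

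\ax{Infinity} Let $e_0=\varnothing$ and $e_{n+1}=\{\langle e_n,\one\rangle\}$, and take $x=\widehat{S}$ with $S=\{e_n:n\in\omega\}$. Both $\forall z\,\neg(z\in e_0)$ and $e_0\in x$ have value $\one$. If $\models w\in x$, then $w\sim e_n$ for some $n$, and so $\models e_{n+1}\in x\wedge w\in e_{n+1}$.

\ax{Collection} Suppose the antecedent is valid for $u$. For each $x\in\dom(u)$ with $u(x)\neq\zero$, there is then a name $z$ with $\models\varphi(x,z)$. By Collection in $\mathbf{V}$, some set $S$ of names contains such a $z$ for every such $x$. By \eqref{member}, \eqref{hat} and Corollary \ref{leibniz}, $w=\widehat{S}$ is a witness.

\ax{Foundation} Suppose the antecedent is valid. We show $\models\varphi(u)$ by induction on the rank of $u$. If $\models y\in u$, then $y\sim x$ for some $x\in\dom(u)$, so $\models\varphi(y)$ by the induction hypothesis and Corollary \ref{leibniz}. Thus $\models\forall y(y\in u\to\varphi(y))$, and the antecedent gives $\models\varphi(u)$.
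\end{proof}

\begin{observation}\label{valueone}
Every axiom of $\Z$ has value $\one$, so its negation is not valid.
\end{observation}

\begin{proof}
A sentence built from implications by conjunctions and quantifiers has value $\zero$ or $\one$. This applies to every axiom except $\mathsf{Infinity}$, and also to the second conjunct of $\mathsf{Infinity}$. For the witness chosen above, the first conjunct has value $\one$.
\end{proof}

\section{Comparison with earlier work}

The proof in \cite{JTV} characterizes valid equalities by a back-and-forth condition (Theorem 3.8 there). It then establishes five laws of equality and membership (Lemma 3.11), Leibniz's law by an analysis of cases (Lemma 3.12), and the bounded quantification formula (Lemmas 3.15 and 3.16). Our map $\pi$ is a complete invariant for that back-and-forth condition, which is why one induction on names is enough. Reflexivity, transitivity and atomic substitution are inherited from identity, and the bounded quantification formula is never needed. Four axioms become instances of one lemma. In $\mathsf{Power\ Set}$ we keep the usual name $x\mapsto\lb x\in z\rb$, but the five conditions checked for it in \cite{JTV} are replaced by the equation $\pi(s)=\pi(z)$.

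Several ingredients are standard or borrowed. The map $f$ appears in \cite[\S\S 3.2 and 4.1]{JTV}, where it is applied to the standard assignment function and to propositional logic. The arguments for $\mathsf{Collection}$ and $\mathsf{Foundation}$ are the familiar ones from \cite{Bell,JTV}, and Lemma \ref{cover} follows the usual way of checking the axioms in an inner model. Condition \eqref{equality} shows that, on three values, $\lb\cdot\rb_\pa$ interprets equality through the implication that expresses the lattice order, as in Titani's lattice-valued set theory \cite{Tit}.

The two layers $i=\half$ and $i=1$ of $\pi(u)$ correspond to the $!$-extension and the $?$-extension of Khomskii and Oddsson \cite{KO}, who construct a natural model for their four-valued theory $\mathsf{BZFC}$. In their setting, as in the twist-valued models of Carnielli and Coniglio \cite{CC}, the implication is different and an equation can be both true and false. Those results therefore concern structures other than the ones in Theorem \ref{main}.

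\section{Varying the designated set}

Question 4 of \cite{JTV} asks which algebras validate $\Z$ under $\lb\cdot\rb_\pa$. Among designated $\co$-algebras, the collapse gives the answer.

\begin{theorem}
Let $(\A,D)$ be a designated $\co$-algebra. Then $\VA\models_D\Z$ iff $D=\mathbf{A}\setminus\{\zero\}$ or $D=\{\one\}$.
\end{theorem}

\begin{proof}
We continue to write $\models\varphi$ for $\lb\varphi\rb\neq\zero$. For every $D$, we have $a^*=\zero$ iff $a=\one$. This is the only property of $^*$ needed for \eqref{classical}, \eqref{equality} and Lemma \ref{collapse}, so these remain true.

The case $D=\mathbf{A}\setminus\{\zero\}$ is Theorem \ref{main}. If $D=\{\one\}$, then $f(a^*)$ is still determined by $f(a)$, so Corollary \ref{leibniz} holds. The proofs in \S 3 then apply unchanged, and every axiom has value $\one$.

In the remaining case, pick $a\in D\setminus\{\one\}$ and a non-zero $b\notin D$. Let $u=\{\langle\varnothing,a\rangle\}$ and $v=\{\langle\varnothing,b\rangle\}$, so that $u\sim v$. Let $\varphi(z)$ be $\exists w\,\neg\neg(w\in z)$. Since $a^{**}=a$ and $b^{**}=\zero^{**}=\zero$, we have $\lb\varphi(u)\rb=a$ and $\lb\varphi(v)\rb=\zero$. A name $y$ with $\models\forall z(z\in y\leftrightarrow(z\in\{\langle u,\one\rangle\}\wedge\varphi(z)))$ would satisfy $\models u\in y$ and $\not\models v\in y$, contrary to \eqref{member}. Hence this instance of $\mathsf{Separation}$ has value $\zero$.
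\end{proof}

We leave the question open for algebras that are not $\co$.

\begin{thebibliography}{9}

\bibitem{Bell} J. L. Bell, \emph{Set Theory: Boolean-Valued Models and Independence Proofs}, 3rd ed., Oxford University Press, 2005.

\bibitem{CC} W. Carnielli and M. E. Coniglio, \emph{Twist-valued models for three-valued paraconsistent set theory}, arXiv:1911.11833.

\bibitem{JTV} S. Jockwich Martinez, S. Tarafder and G. Venturi, \emph{$\ZF$ and its interpretations}, arXiv:2402.00174 (2024). Numbering refers to the arXiv text.

\bibitem{KO} Y. Khomskii and H. V. Oddsson, \emph{Paraconsistent and paracomplete Zermelo--Fraenkel set theory}, Review of Symbolic Logic, published online 2023; arXiv:2210.00057.

\bibitem{LT} B. L\"owe and S. Tarafder, \emph{Generalized algebra-valued models of set theory}, Review of Symbolic Logic \textbf{8} (2015), 192--205.

\bibitem{Odd} H. V. Oddsson, \emph{Paradefinite Zermelo--Fraenkel Set Theory: A Theory of Inconsistent and Incomplete Sets}, MSc thesis, Universiteit van Amsterdam, 2021, MoL-2021-27.

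\bibitem{Tit} S. Titani, \emph{A lattice-valued set theory}, Archive for Mathematical Logic \textbf{38} (1999), 395--421.

\end{thebibliography}

\end{document}
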